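\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal hypotheses for multiple transverse recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund, Hartnick and Karasik proved multiple transverse recurrence for cross sections whose return times form a uniform approximate lattice. We replace this hypothesis by a growth condition which is optimal for every order of recurrence, and we determine the exact growth thresholds for ergodic actions of $\bR^d$. For general unimodular groups we also characterize, in terms of cut-and-project schemes, when the common return times have positive density.
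\end{abstract}

\maketitle

\section{Introduction}

Consider a probability measure preserving (pmp) action of a non-compact locally compact second countable (lcsc) group, together with a cross section. A typical point of the cross section returns to it infinitely often, but several independently chosen points may never return at the same time. Bj\"orklund, Hartnick and Karasik \cite{BHK} showed that they do return together if the return times form a uniform approximate lattice, and called this \emph{multiple transverse recurrence}. The purpose of this article is to find out how much of their hypothesis is needed. We begin with a special case.

\subsection{A motivating example}
Let $P_o\subset\bR^d$ be a Delone set, that is, a uniformly discrete and relatively dense set. Its \emph{hull} is the closure of its set of translates in the Chabauty--Fell topology. An ergodic invariant probability measure on the hull induces a transverse (or Palm) measure $\nu$ on those members of the hull which contain $0$. The results of \cite{BHK} apply if $P_o-P_o$ is uniformly discrete, in which case it has $O(T^d)$ points in the ball $B_T$ of radius $T$. It turns out that a bound on the number of differences is enough.

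\begin{theorem}[Multiple transverse recurrence for Delone sets]\label{ThmDelone}
Assume that $|(P_o-P_o)\cap B_T|\le T^{d+o(1)}$ along some sequence $T\to\infty$. Then for every $r$ and $\nu^{\otimes r}$-almost every $(Q_1,\dots,Q_r)$ there are $g_n\in Q_1\cap\dots\cap Q_r$ with $g_n\to\infty$ and $Q_j-g_n\to Q_j$ for all $j$. For every $\eps>0$ this becomes false, already for $r=2$, if the bound is relaxed to $O(T^{d+\eps})$.
\end{theorem}

\subsection{A general setting}
Throughout, $G$ is a non-compact unimodular lcsc group with Haar measure $m_G$. Let $X$ be a standard Borel $G$-space with an invariant probability measure $\mu$. For $A\subset X$ and $x\in X$ we write $A_x:=\{g\in G: g.x\in A\}$ for the set of hitting times. Let $Z\subset X$ be a \emph{separated cross section}. This means that $Z$ is Borel, that $G.Z=X$, and that the \emph{return time set} $\Lambda:=\bigcup_{z\in Z}Z_z$ satisfies $\Lambda\cap U=\{e\}$ for some relatively compact identity neighbourhood $U$. We fix such a $U$ and an open symmetric identity neighbourhood $V$ with $V^2\subset U$. The \emph{transverse measure} of $\mu$ is the finite measure $\nu$ on $Z$ such that
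\begin{equation}\label{Campbell}
\int_X\sum_{g\in Z_x}f(g^{-1},g.x)\,d\mu(x)=\int_{G\times Z}f\,d(m_G\otimes\nu)
\end{equation}
for all Borel functions $f\ge0$. We call $(X,\mu,Z)$ a \emph{pmp system}. It is \emph{cocompact} if $X=K.Z$ for a compact set $K\subset G$.

Let $r\ge2$. The \emph{intersection space} is $X^{[r]}:=G.Z^r\subset X^r$ with the diagonal action, and the \emph{intersection measure} $\mu^{[r]}$ is the invariant, possibly infinite, measure on it whose transverse measure is $\nu^{\otimes r}$. For $\bz=(z_1,\dots,z_r)\in Z^r$ we put $Z_\bz:=Z_{z_1}\cap\dots\cap Z_{z_r}$. The lower and upper density of $P\subset G$ are the lower and upper limit of $|P\cap G_t|/m_G(G_t)$, where $(G_t)$ is a fixed convenient sequence (see Subsection \ref{SSFacts}). In $\bR^d$ we take $G_t=B_t$. We study three properties:
\begin{itemize}
\item[$(F_r)$] The measure $\mu^{[r]}$ is finite.
\item[$(D_r)$] The set $Z_\bz$ has positive lower density for $\nu^{\otimes r}$-almost every $\bz$.
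\item[$(R_r)$] The set $Z_\bz$ is infinite for $\nu^{\otimes r}$-almost every $\bz$.
\end{itemize}
Property $(F_r)$ implies the other two, and $(R_r)$ is equivalent to $r$-fold transverse recurrence in the sense of \cite{BHK} (Lemma \ref{LemRec}).

The main theorem of \cite{BHK} gives $(F_r)$ for all $r$ if $\Lambda$ is a uniform approximate lattice, which amounts to saying that $\Lambda$ is relatively dense and $\Lambda^6$ does not accumulate at $e$. For abelian $G$ it suffices that $\Lambda^2$ does not accumulate at $e$ \cite[Lemma 8.1]{BHK}. Avraham-Re'em, Bj\"orklund and Cullman \cite{ABC1} constructed intersection measures for general cross sections and extended $(F_2)$ to the canonical cross sections of non-uniform cut-and-project schemes. Our first general result removes relative density and finds the smallest power of $\Lambda$ that works.

\begin{theorem}[Three factors suffice]\label{ThmThree}
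If $\Lambda^3\cap U=\{e\}$, then $\mu^{[r]}(X^{[r]})\le m_G(V)^{1-r}$ for every $r\geq 2$. On the other hand, there is an ergodic pmp system for which $\Lambda$ is relatively dense and $\Lambda^2\cap U=\{e\}$, but $(R_2)$ fails.
\end{theorem}

Recurrence persists well beyond the range in which the intersection measure is finite. The set $\Lambda^3$ may accumulate at $e$, provided that it does so slowly. We measure the speed by
\[
N(t):=|\Lambda_t^{-1}\Lambda\Lambda_t\cap U|,\qquad\text{where }\Lambda_t:=\Lambda\cap G_t .
\]
Under the hypothesis of \cite{BHK} this function is bounded.

\begin{theorem}[Multiple transverse recurrence]\label{ThmMain}
Let $r\ge2$. If $\Lambda$ is countable and
\[
\liminf_{t\to\infty}\frac{N(t)^{r-1}}{m_G(G_t)}=0,
\]
then $(R_r)$ holds. This is optimal for every $r$, since $(R_r)$ fails
\begin{enumerate}[(i)]
\item for some pmp system over $\bR^{r-1}$ with $N(t)^{r-1}=O(m_G(G_t))$;
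\item for some ergodic pmp system over $\bR$ with $N(t)=O(t^\beta)$, for any given $\beta>1/(r-1)$.
\end{enumerate}
\end{theorem}

In particular the properties $(R_2),(R_3),\dots$ are all different, even for ergodic flows. For ergodic actions of $\bR^d$ we can say exactly which bounds on the size of $\Lambda$ itself force recurrence. The answer does not depend on $r$.

\begin{theorem}[Exact growth thresholds]\label{ThmEuclid}
Let $G=\bR^d$, $r\ge2$ and $f:[1,\infty)\to[1,\infty)$. Consider the ergodic pmp systems with $|\Lambda\cap B_T|=O(f(T))$.
\begin{enumerate}[(i)]
\item All of them satisfy $(R_r)$ if and only if $\liminf_{T\to\infty} f(T)/T^d<\infty$. In this case they also satisfy $(F_r)$.
\item All cocompact ones satisfy $(R_r)$ if and only if $\liminf_{T\to\infty}\log f(T)/\log T\le d$.
\end{enumerate}
\end{theorem}

\subsection{Characterizing positive density and finiteness}
The theorems above give optimal hypotheses for $(R_r)$, but they do not classify the individual systems with this property. For $(D_r)$ and $(F_r)$ we do obtain necessary and sufficient conditions. A \emph{cut-and-project scheme} $(H,\Gamma,\tau)$ consists of a lcsc group $H$, a countable subgroup $\Gamma<G$ and a homomorphism $\tau:\Gamma\to H$ with dense image whose graph is a lattice in $G\times H$. Its \emph{model sets} are the sets $\tau^{-1}(W)$, where $W$ is a compact identity neighbourhood in $H$. Nothing is assumed about $\Lambda$ in the next two theorems, not even countability.

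\begin{theorem}[Positive density of intersections]\label{ThmDens}
For every pmp system the following are equivalent:
\begin{enumerate}[(i)]
\item $(D_2)$ holds.
\item $(D_r)$ holds for all $r\ge2$.
\item There is a cut-and-project scheme such that, for $\nu$-almost every $z$, the set $Z_z$ meets one of its model sets in a set of positive upper density.
\end{enumerate}
\end{theorem}

Theorem \ref{ThmPos} is a version which does not require a convenient sequence. Its proof also yields the following.

\begin{theorem}[Finiteness of the intersection measure]\label{ThmFin}
An ergodic pmp system satisfies $(F_r)$ for some, equivalently all, $r\ge2$ if and only if there is a model set $\Lambda_o$ such that $\mu$-almost every $Z_x$ is covered by finitely many right translates of $\Lambda_o$.
\end{theorem}

\subsection{Methods}
We extend $\nu$ to an invariant measure on $\Gamma.Z$ for a countable subgroup $\Gamma<G$. Such an extension was used by Machado \cite{Ma} to prove that strong approximate lattices are commensurable to model sets. Fubini's theorem then takes the place of the restriction in stages of \cite{BHK}, and no intermediate cross section has to be separated.

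Theorem \ref{ThmMain} rests on the principle that a transient walk has a large range. This is familiar from the Kesten--Spitzer--Whitman theorem; see \cite{Co,Sc} for recurrence criteria for cocycles. Theorem \ref{ThmEuclid}(ii) uses in addition the address map of Lagarias \cite{La}. For earlier results relating the density of a difference set to intersection measures and to Meyer sets, see \cite{ABC2} and \cite{Ko}.

In Theorem \ref{ThmDens} there is no approximate group to start from, and we obtain $H$ as a group of isometries attached to an invariant kernel. This combines the construction of isometric factors from invariant functions on a square (see \cite{GW}) with the idea of Baake and Moody \cite{BM} of recovering an internal group as a completion.

\subsection{Structure of the paper}
Section \ref{SecPrelim} sets up the tools. The positive parts of Theorems \ref{ThmThree} and \ref{ThmMain} are proved in Section \ref{SecRec}, and those of Theorem \ref{ThmEuclid} in Section \ref{SecEuclid}. Section \ref{SecCP} contains the proofs of Theorems \ref{ThmDens} and \ref{ThmFin}. In Section \ref{SecEx} we construct the counterexamples and deduce Theorem \ref{ThmDelone}.

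\section{Transverse systems and countable subgroups}\label{SecPrelim}

In this section we recall what we need from \cite{BHK} and express intersection measures in terms of actions of countable groups.

\subsection{Transverse measures}\label{SSFacts}
A \emph{transverse system} is defined like a pmp system, except that $\mu$ is any invariant $\sigma$-finite measure for which \eqref{Campbell} holds with a finite measure $\nu$. By \cite[Lemma 3.1]{BHK}, the set $G.A$ is Borel for every Borel set $A\subset Z$, and $\sup_x|Z_x\cap K|<\infty$ for every compact $K\subset G$. We use the following results.
\begin{itemize}
\item[(T1)] The finite transverse measures are exactly the finite measures on $Z$ which are invariant under the orbit relation, and $\nu$ determines $\mu$. An invariant Borel set $B$ is $\mu$-null if and only if $\nu(B\cap Z)=0$ \cite[Theorem 1.14]{BHK}.
\item[(T2)] If $\mu$ is finite, then for $\nu$-almost every $z$ the set $Z_z$ is infinite and has positive lower density \cite[Theorems 5.1 and 6.4]{BHK}.
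\item[(T3)] If $\mu$ is an ergodic probability measure and $f$ is a bounded Borel function on $Z$, then
\[
\frac1{m_G(G_t)}\sum_{g\in Z_z\cap G_t}f(g.z)\longrightarrow\nu(f)\quad\text{for $\nu$-almost every $z$.}
\]
For a general pmp system, $\nu$ is the integral of the transverse measures of the ergodic components of $\mu$ \cite[Theorem 6.3 and Corollary 4.11]{BHK}.
\end{itemize}
By \eqref{Campbell}, the saturation $G.A$ of a $\nu$-null set $A$ is $\mu$-null. The measure $\nu^{\otimes r}$ is invariant under the orbit relation of $G^r$, hence under that of the diagonal subgroup. Thus $\mu^{[r]}$ exists by (T1), and $(X^{[r]},\mu^{[r]},Z^r)$ is a transverse system.

Convenient sequences $(G_t)_{t>0}$ are defined in \cite[Definition 6.1]{BHK}. Besides (T2) and (T3), we use two properties which are contained in that definition.
\begin{itemize}
\item[(C1)] If $V$ is small enough, there is $\delta>0$ such that $VG_{t-\delta}\subset G_t$ and $m_G(G_t)\le2m_G(G_{t-\delta})$ for all large $t$.
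\item[(C2)] In an ergodic pmp action, the averages over $G_t$ of a bounded Borel function converge to its integral on a $G$-invariant conull Borel set.
\end{itemize}

\subsection{Induction and covolume}
Let $\Gamma<G$ be a countable subgroup, not necessarily discrete. A \emph{$\Gamma$-space} is a standard Borel space $Y$ with a Borel action of $\Gamma$ and an invariant $\sigma$-finite measure $\nu$. We call it \emph{inducible} if the action $\gamma.(g,y)=(g\gamma^{-1},\gamma.y)$ on $G\times Y$ has a Borel fundamental domain $\cF$. In this case $\Ind(Y):=(G\times Y)/\Gamma$ is a Borel $G$-space, and $(m_G\otimes\nu)|_\cF$ defines an invariant measure on it which is independent of $\cF$. The $G$-invariant functions on $\Ind(Y)$ correspond to the $\Gamma$-invariant functions on $Y$. For such a function $F\ge0$ we write
\[
\cov(F):=\int_\cF F(y)\,dm_G(g)\,d\nu(y),
\]
and for an invariant set $E$ we write $\cov(E):=\cov(1_E)$. If $(Y',\nu')$ is any other $\Gamma$-space, then $Y\times Y'$ is inducible with fundamental domain $\cF\times Y'$. Hence, for invariant $F\geq 0$ on $Y\times Y'$,
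\begin{equation}\label{Fubini}
\cov(F)=\cov\Big(y\mapsto\int_{Y'}F(y,y')\,d\nu'(y')\Big).
\end{equation}
If both factors are inducible, then either variable may be integrated out.

\begin{remark}\label{RemInd}
Suppose that $Y=\Gamma.A$, where $\nu(A)<\infty$ and $\gamma.A\cap A=\emptyset$ for all $\gamma\neq e$ in $\Gamma\cap U$. Each set $gV\times A$ is disjoint from its non-trivial translates, and countably many such sets cover $G\times A$. So $Y$ is inducible, with a fundamental domain inside $G\times A$. Moreover, $\Ind(Y)$ is a transverse system with cross section $\{e\}\times A\cong A$ and transverse measure $\nu|_A$. The hitting times of $a\in A$ in this system are the $\gamma\in\Gamma$ with $\gamma.a\in A$.
\end{remark}

\begin{lemma}\label{LemExt}
Let $(X,\mu,Z)$ be a transverse system and $Y:=\Gamma.Z$.
\begin{enumerate}[(i)]
\item The measure $\nu$ extends uniquely to a $\Gamma$-invariant measure on $Y$, still denoted $\nu$. If $\mu(X)=1$, then
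\[
\nu(S.Z)\le\frac{|S\Lambda S^{-1}\cap U|}{m_G(V)}\quad\text{for all }S\subset\Gamma.
\]
\item The fibre over $x$ of the map $\Ind(Y)\to X$, $[g,y]\mapsto g.y$, has cardinality $n_\Gamma(x)$, the number of cosets $\Gamma g$ which meet $Z_x$. The image of the measure of $\Ind(Y)$ is $n_\Gamma\,\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For Borel sets $B\subset Y$ put $\nu(B):=m_G(V)^{-1}\int|B_x\cap V|\,d\mu(x)$. If $A\subset Z$, then $(\gamma.A)_x=\gamma A_x$. By \eqref{Campbell} and unimodularity, the formula therefore assigns to $\gamma.A$ the original measure of $A$. This gives an invariant extension, which is clearly unique. If $B=S.Z$ and $g\in B_x\cap V$, then $(B_x\cap V)g^{-1}\subset S\Lambda S^{-1}\cap U$, and the bound follows.

(ii) The points of $G\times Z$ over $x$ are the pairs $(g^{-1},g.x)$ with $g\in Z_x$. Two of them lie in the same $\Gamma$-orbit exactly when they define the same coset $\Gamma g$. Now choose $\cF\subset G\times Z$ and apply \eqref{Campbell} to $1_\cF(g,z)\varphi(g.z)$ for Borel functions $\varphi\ge0$ on $X$.
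\end{proof}

\subsection{Intersection spaces}
Let $(X,\mu,Z)$ be a pmp system and put
\[
\Lambda_\nu:=\{g\in G:\nu(Z\cap g^{-1}.Z)>0\}.
\]
This set is symmetric by Lemma \ref{LemExt}(i). It is countable, because for compact $K$ we have $\sum_{g\in K}\nu(Z\cap g^{-1}.Z)\le\nu(Z)\sup_z|Z_z\cap K|<\infty$.

\begin{lemma}\label{LemInt}
Let $r\ge2$. The map $\Ind(\Gamma.Z^r)\to X^{[r]}$ sends the induced measure to a measure which dominates $\mu^{[r]}$ and has the same null sets. If $\Lambda_\nu\subset\Gamma$, then $Z_\bz\subset\Gamma$ for almost every $\bz$, and the map is an isomorphism of measure spaces.
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{LemExt}(ii) for $X^{[r]}$. For fixed $z_1$, each of the countably many elements of $Z_{z_1}\setminus\Lambda_\nu$ lies in $Z_{z_2}$ only for a null set of $z_2$. Hence $Z_\bz\subset\Lambda_\nu$ almost everywhere. If $\Lambda_\nu\subset\Gamma$, then by (T1) the invariant function $n_\Gamma$ on $X^{[r]}$ equals $1$ almost everywhere.
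\end{proof}

\begin{lemma}\label{LemRec}
Fix a Polish topology on $X$ which generates its Borel structure. If $(R_r)$ holds, then for almost every $\bz\in Z^r$ there are $g_n\in Z_\bz$ with $g_n\to\infty$ and $g_n.\bz\to\bz$.
\end{lemma}

\begin{proof}
Let $\Gamma=\langle\Lambda_\nu\rangle$, let $A\subset Z^r$ be Borel, let $k\geq 1$, and put $A':=\{\bz\in A:|A_\bz|\le k\}$. Then $|A'_\bz|\le k$ for every $\bz\in Z^r$, so
\[
\int_{A'}|Z_\bz|\,d\nu^{\otimes r}=\sum_{\gamma\in\Gamma}\nu^{\otimes r}(A'\cap\gamma^{-1}.Z^r)=\sum_{\gamma\in\Gamma}\nu^{\otimes r}(\gamma.A'\cap Z^r)\le k\,\nu(Z)^r.
\]
By $(R_r)$, the set $A'$ is null. Thus $A_\bz$ is infinite for almost every $\bz\in A$, and it is unbounded because it is locally finite. Now let $A$ run through a countable basis of $Z^r$.
\end{proof}

\section{Criteria for finiteness and recurrence}\label{SecRec}

In this section $(X,\mu,Z)$ is a pmp system with countable return time set, $\Gamma:=\langle\Lambda\rangle$ and $Y:=\Gamma.Z$. Then $n_\Gamma=1$, so $\cov(Y)=1$.

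\subsection{A bound for the intersection measure}

\begin{proposition}\label{PropBound}
If $\nu(Z_z^{-1}.Z)\le C$ for almost every $z\in Z$, then $\mu^{[r]}(X^{[r]})\le C^{r-1}$.
\end{proposition}

\begin{proof}
Let $s(y)$ be the measure of the slice of $\Gamma.Z^r\subset Y\times Y^{r-1}$ over $y$. By Lemma \ref{LemInt} and \eqref{Fubini} we have $\mu^{[r]}(X^{[r]})=\cov(s)$. The slice over $z\in Z$ is $\bigcup_{g\in Z_z}g^{-1}.Z^{r-1}$, which lies in $(Z_z^{-1}.Z)^{r-1}$. Since $s$ is invariant, $s\le C^{r-1}$ almost everywhere on $Y$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{ThmThree}]
The set $\Lambda$ is uniformly discrete, hence countable. By Lemma \ref{LemExt}(i) we have $\nu(Z_z^{-1}.Z)\le\nu(\Lambda.Z)\le1/m_G(V)$ for all $z\in Z$.
\end{proof}

\begin{remark}
The same proof applies to $r$ different pmp systems with return time sets $\Lambda_1,\dots,\Lambda_r$, taking $\Gamma=\langle\Lambda_1\rangle$. It shows that their intersection measure is finite if none of the sets $\Lambda_1\Lambda_j\Lambda_1$, $j\ge2$, accumulates at $e$. This weakens the assumptions under which finiteness is obtained from \cite[Theorem 1.9]{BHK}. The marginals of the intersection measure are invariant and absolutely continuous, so for ergodic systems it is a multiple of a joining.
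\end{remark}

\subsection{The growth criterion}

\begin{proof}[Proof of the first part of Theorem \ref{ThmMain}]
Suppose that $(R_r)$ fails. Then $A:=\{\bz\in Z^r:|Z_\bz|\le k\}$ has positive measure for some $k$, and every point of $X^r$ has at most $k$ hitting times to $A$. Let $f(z)$ be the $\nu^{\otimes(r-1)}$-measure of the slice of $A$ over $z$. Then $f$ is a bounded Borel function with $\nu(f)>0$. By invariance of $\nu$, for every $z\in Z$,
\[
\sum_{g\in Z_z\cap G_t}f(g.z)=\int_{Y^{r-1}}\big|\{g\in Z_z\cap G_t:g.(z,\mathbf y)\in A\}\big|\,d\nu^{\otimes(r-1)}(\mathbf y).
\]
The integrand is at most $k$ and vanishes outside $(\Lambda_t^{-1}.Z)^{r-1}$. Lemma \ref{LemExt}(i) now gives
\[
\frac1{m_G(G_t)}\sum_{g\in Z_z\cap G_t}f(g.z)\le\frac{k}{m_G(V)^{r-1}}\cdot\frac{N(t)^{r-1}}{m_G(G_t)}\quad\text{for every }z\in Z.
\]
By (T3), applied to a suitable ergodic component, there is a point $z$ for which the left-hand side has a positive limit. This contradicts the hypothesis.
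\end{proof}

\section{Growth of return times in Euclidean space}\label{SecEuclid}

We now prove that the conditions in Theorem \ref{ThmEuclid} are sufficient. Note that a bound on $|\Lambda\cap B_T|$ makes $\Lambda$ locally finite, and in particular countable.

\subsection{Return times of finite density}
Sufficiency in Theorem \ref{ThmEuclid}(i) is a special case of the following result.

\begin{proposition}
Let $G$ be abelian and let $(X,\mu,Z)$ be an ergodic pmp system. If $\Lambda$ is countable and has lower density $D$, then $\mu^{[r]}(X^{[r]})\le D^{r-1}$.
\end{proposition}

\begin{proof}
For each finite set $S\subset\Lambda$ choose Borel sets $A^{S,s}\subset Z$ such that $S^{-1}.Z=\bigsqcup_{s\in S}s^{-1}.A^{S,s}$. For almost every $z$, the convergence in (T3) holds for the indicator functions of all these sets at all points of $Z_z.z$. Fix such a $z$ and a finite set $S\subset Z_z$. The sets $(A^{S,s})_{s.z}$, $s\in S$, are contained in $\Lambda$ and have densities $\nu(A^{S,s})$. They are pairwise disjoint, since by commutativity
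\[
(A^{S,s})_{s.z}=\{g:g.z\in s^{-1}.A^{S,s}\}.
\]
Hence $\nu(S^{-1}.Z)\le D$. Let $S$ increase to $Z_z$ and apply Proposition \ref{PropBound}.
\end{proof}

\subsection{Cocompact cross sections}

\begin{proposition}\label{PropCocompact}
Let $(X,\mu,Z)$ be an ergodic cocompact pmp system over $\bR^d$ with $\Lambda$ locally finite. Then $\langle\Lambda\rangle\cong\bZ^k$ for some $k$, and after discarding an invariant null set we have
\[
N(T)=O\Big(\big(1+T^{-d}|\Lambda\cap B_{5T}|\big)^k\Big).
\]
\end{proposition}

If $|\Lambda\cap B_T|\le T^{d+o(1)}$ along a sequence, it follows that $N(T)=T^{o(1)}$ along a sequence, and Theorem \ref{ThmMain} gives $(R_r)$ for all $r$. This proves sufficiency in Theorem \ref{ThmEuclid}(ii).

\begin{proof}
Choose $R>0$ and a Borel map $\sigma:X\to B_R$ with $\sigma(x).x\in Z$ and $\sigma|_Z=0$. Then
\[
\kappa(t,x):=\sigma(t.x)+t-\sigma(x)\in\Lambda\cap(t+B_{2R})
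\]
is a cocycle, and $\kappa(\lambda,z)=\lambda$ for $z\in Z$ and $\lambda\in Z_z$. Writing $\lambda$ as a sum of elements of $B_1$, we see that the finite set $\Lambda\cap B_{2R+1}$ generates $\langle\Lambda\rangle$. Fix an isomorphism $\phi:\langle\Lambda\rangle\to\bZ^k$ and put $b:=\phi\circ\kappa$. There is a constant $C$ such that $|b(u,x)|\le C$ for $|u|\le1$. By the cocycle identity,
\begin{equation}\label{Steps}
|b(t,u.x)-b(t,x)|=|b(u,t.x)-b(u,x)|\le2C\quad\text{for }|u|\le1.
\end{equation}
The map $L(t):=\int b(t,x)\,d\mu(x)$ is additive and locally bounded. Let $a(t)$ be the $L^\infty(\mu)$-norm of $b(t,\cdot)-L(t)$. This is a subadditive function of $t$.

The function $b(t,\cdot)$ takes at most $n(t):=|\Lambda\cap(t+B_{2R})|$ values. By \eqref{Steps}, any two values which it takes on one orbit are joined by a chain of distinct values with steps of size at most $2C$. By ergodicity, all values which it takes with positive probability occur on one orbit. Therefore $a(t)\le2Cn(t)$. For $|t|\le T$ we average the inequality $a(t)\le2C(n(u)+n(t-u))$ over $u\in B_T$ and obtain
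\begin{equation}\label{Deviation}
a(t)\le\frac{4C}{m_G(B_T)}\int_{B_{2T}}n(u)\,du=O\big(T^{-d}|\Lambda\cap B_{2T+2R}|\big).
\end{equation}

Discard the saturations of the null sets $Z\cap(-\lambda).Z$ for $\lambda\in\Lambda\setminus\Lambda_\nu$, so that $\Lambda=\Lambda_\nu$. For $\lambda\in\Lambda$ the set $B_1.(Z\cap(-\lambda).Z)$ then has positive measure, and on it $|b(\lambda,\cdot)-\phi(\lambda)|\le2C$ by \eqref{Steps}. Hence
\[
|\phi(\lambda)-L(\lambda)|\le a(\lambda)+2C.
\]
Every element $\gamma$ counted by $N(T)$ lies in $U$ and is a sum of three elements of $\Lambda\cap B_{2T+O(1)}$. Since $\phi-L$ is additive and $L$ is bounded on $U$, it follows from \eqref{Deviation} that $|\phi(\gamma)|=O(1+T^{-d}|\Lambda\cap B_{5T}|)$ for large $T$. It remains to count the points of $\bZ^k$ of this size.
\end{proof}

\section{Positive density and cut-and-project schemes}\label{SecCP}

In this section we prove Theorems \ref{ThmDens} and \ref{ThmFin}. We first translate positive density into the existence of an invariant kernel, and then construct the group $H$ from this kernel.

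\subsection{Positive systems}
We call a measure preserving $G$-space \emph{positive} if its measure is equivalent to a finite invariant measure. Equivalently, it is up to a null set a countable union of invariant sets of finite measure. An inducible $\Gamma$-space $Y$ is \emph{positive} if $\Ind(Y)$ is. Almost invariant functions agree almost everywhere with invariant ones \cite[Proposition B.5]{Zi}, so this means that $\cov(F)<\infty$ for some invariant function $F$ on $Y$ which is positive almost everywhere.

By exhaustion, every transverse system splits into invariant Borel sets $X_+$ and $X_0$, where $X_+$ is positive and $X_0$ has no invariant subset of finite non-zero measure.

\begin{lemma}\label{LemDens}
For almost every $z\in Z\cap X_+$ the set $Z_z$ has positive lower density. For almost every $z\in Z\cap X_0$ it has density zero.
\end{lemma}

\begin{proof}
The first claim follows from (T2). For the second we may assume that $X=X_0$ and that $V$ is as in (C1). Let $\eps>0$, let $\Pi$ be a Poisson process on $X$ with intensity $\eps\mu$, and put $P:=\bigcup_{x\in\Pi}Z_x$. Since $\mu(K^{-1}.Z)<\infty$ for compact $K$, this is a locally finite random subset of $G$. Its law is invariant under the action $g.P=Pg^{-1}$ on closed subsets of $G$.

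This law is ergodic. Indeed, by the Fock space decomposition \cite[Chapter 18]{LP}, a non-constant invariant $L^2$-function of $\Pi$ would give a non-zero invariant $f\in L^2(X^n)$ for some $n\ge1$. Integrating $|f|^2$ over all variables but one would give a non-zero invariant integrable function on $X_0$, which is impossible.

Let $\varphi(P):=1$ if $P\cap V\neq\emptyset$ and $\varphi(P):=0$ otherwise. Then $\varphi(g.P)=1_{VP}(g)$, and $\varphi$ has mean at most $\eps\, m_G(V)\nu(Z)$. Let $\mathcal E$ be the invariant conull set which (C2) provides for $\varphi$. By the Mecke equation \cite[Theorem 4.1]{LP},
\[
\eps\int_X\mathbb P(P\cup Z_x\notin\mathcal E)\,d\mu(x)=\mathbb E\sum_{x\in\Pi}1_{\{P\notin\mathcal E\}}=0 .
\]
The integrand on the left is $G$-invariant, so by (T1) it vanishes at almost every $z\in Z$. For such $z$ the set $Z_z$ is contained in a member of $\mathcal E$. As the sets $Vg$, $g\in Z_z$, are disjoint, we get
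\[
\limsup_{t\to\infty}\frac{m_G(V)\,|Z_z\cap G_{t-\delta}|}{m_G(G_t)}\le\limsup_{t\to\infty}\frac{m_G(VZ_z\cap G_t)}{m_G(G_t)}\le\eps\, m_G(V)\nu(Z).
\]
Thus $Z_z$ has upper density at most $2\eps\nu(Z)$, and $\eps$ was arbitrary.
\end{proof}

In particular, $(D_r)$ holds if and only if $X^{[r]}$ is positive.

If $\tau:\Gamma\to H$ is a homomorphism with dense image in a lcsc group, we regard $H$ as a $\Gamma$-space under left translation, with a left Haar measure $m_H$. Invariant Borel functions on $H$ are then constant almost everywhere. If the graph of $\tau$ is discrete, then $H$ is inducible, because inversion in $G$ turns the action on $G\times H$ into left multiplication by the graph. In this case the graph is a lattice exactly when $\cov(H)<\infty$.

\begin{theorem}[Positive density of intersections, general form]\label{ThmPos}
For every pmp system the following are equivalent:
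\begin{enumerate}[(i)]
\item $X^{[2]}$ is positive.
\item $X^{[r]}$ is positive for all $r\ge2$.
\item There is a cut-and-project scheme $(H,\Gamma,\tau)$ such that $(\Gamma.Z)\times H$ is positive.
\end{enumerate}
\end{theorem}

\subsection{Construction of the internal group}\label{SSConstruction}
Assume that $X^{[2]}$ is positive, and let $\Gamma:=\langle\Lambda_\nu\rangle$ and $Y:=\Gamma.Z$. By Lemma \ref{LemInt} there is an invariant Borel function $F_o$ on $Y^2$ with $\cov(F_o)<\infty$ which is positive on $\Gamma.Z^2$ and zero elsewhere. Taking minima, we may assume that $F_o$ is symmetric and at most $1$. The function $\rho(y):=\int F_o(y,y')\,d\nu(y')$ is invariant and positive. By \eqref{Fubini} we have $\cov(\rho)<\infty$, so $\rho$ is finite almost everywhere. Put
\[
F(y,y'):=\frac{F_o(y,y')}{(1+\rho(y))(1+\rho(y'))}\quad\text{and}\quad\xi(y):=F(y,\cdot).
\]
The kernel $F$ is symmetric, invariant and at most $1$, and its rows have integral at most $1$. Hence $\xi$ is a $\Gamma$-equivariant Borel map into the unit ball of the real Hilbert space $L^2(Y)$. The Cauchy--Schwarz inequality gives $\langle\xi(y),u\rangle^2\le\int F(y,y')u(y')^2\,d\nu(y')$, and therefore
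\begin{equation}\label{Bessel}
\int_Y\langle\xi(y),u\rangle^2\,d\nu(y)\le\|u\|^2\quad\text{for all }u\in L^2(Y).
\end{equation}

Let $M$ be the set of non-zero vectors in the support of $\xi_*\nu$. It is $\Gamma$-invariant, consists of non-negative functions, and contains $\xi(y)$ for almost every $y$. Let $\cH$ be its closed linear span and let $\tau:\Gamma\to O(\cH)$ be the resulting orthogonal representation. We define $H$ as the closure of $\tau(\Gamma)$ in the Polish group $O(\cH)$, with the strong operator topology. Finally, we choose $z_o\in Z$ with $\rho(z_o)<\infty$ such that $v_o:=\xi(z_o)$ lies in the support of $\xi_*(\nu|_Z)$. Then $v_o\in M$, and $v_o>0$ almost everywhere on $Z$. The set
\[
W_o:=\{h\in H:\|hv_o-v_o\|\le\|v_o\|/2\}
\]
is a closed symmetric identity neighbourhood in $H$.

\begin{lemma}\label{LemProper}
The group $H$ is lcsc. For all $v\in M$, $u\in L^2(Y)$ and $c>0$, the set $C(v,u,c):=\{h\in H:\langle hv,u\rangle\ge c\}$ is compact.
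\end{lemma}

\begin{proof}
\emph{Step 1: The set $C(v,u,c)v$ is totally bounded.} It lies in the closure of $\{\tau(\gamma)v:\langle\tau(\gamma)v,u\rangle\ge c/2\}$. Let $\eps>0$ satisfy $\eps\|u\|\le c/4$, and consider a $2\eps$-separated subset of the latter set. The open $\eps$-balls around its points are disjoint and have the same positive $\xi_*\nu$-measure. They lie in $\{\langle\cdot,u\rangle\ge c/4\}$, which has finite measure by \eqref{Bessel}. So the subset is finite.

\emph{Step 2: If $S\subset H$ and $Sv$ is totally bounded for one $v\in M$, then this holds for all $v\in M$.} Call $v,v'\in M$ adjacent if $2c:=\langle v,v'\rangle>0$. If $Sv$ is covered by finitely many balls of radius $c$ with centres $u_i$, then $S\subset\bigcup_iC(v',u_i,c)$, so $Sv'$ is totally bounded by Step 1. It remains to see that the adjacency graph is connected. The function $\tau(\gamma)v_o$ is positive almost everywhere on $\gamma.Z$, so every element of $M$ is adjacent to some $\tau(\gamma)v_o$. For $\lambda\in\Lambda_\nu$ the vectors $\tau(\gamma)v_o$ and $\tau(\gamma\lambda)v_o$ are adjacent, and $\Lambda_\nu$ generates $\Gamma$.

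\emph{Step 3: Compactness.} We have $W_o\subset C(v_o,v_o,\|v_o\|^2/2)$. By Steps 1 and 2, the set $W_ov=W_o^{-1}v$ is totally bounded for all $v\in M$. By a diagonal argument, every sequence in $W_o$ has a subsequence which converges strongly on $\cH$ together with its inverses. The limit is orthogonal and lies in $W_o$. So $W_o$ is compact and $H$ is lcsc. Finally, $C(v,u,c)v_o$ is totally bounded by Steps 1 and 2. Hence the closed set $C(v,u,c)$ is covered by finitely many left translates of $W_o$.
\end{proof}

\begin{lemma}\label{LemLattice}
The triple $(H,\Gamma,\tau)$ is a cut-and-project scheme.
\end{lemma}

\begin{proof}
Consider the sets
\begin{align*}
A&:=\{z\in Z:\|\xi(z)-v_o\|<\|v_o\|/4\},\\
R&:=\{(y,h)\in Y\times H:\langle\xi(y),hv_o\rangle\ge\|v_o\|^2/4\}.
\end{align*}
Then $\nu(A)>0$, and $R$ is a $\Gamma$-invariant set which contains $A\times W_o$. Its slices $R^y\subset H$ are compact by Lemma \ref{LemProper}, and its slices $R_h\subset Y$ have finite measure by \eqref{Bessel}.

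The sets $\gamma.A$ with $\gamma\in\Gamma\cap V$ are pairwise disjoint, since $Z$ is separated. If $\tau(\gamma)\in W_o$, then $\gamma.A\subset R_e$. Hence only finitely many $\gamma$ satisfy $(\gamma,\tau(\gamma))\in V\times W_o$, and the graph of $\tau$ is discrete.

The invariant sets $E_n:=\{y:\rho(y)\ge1/n,\ m_H(R^y)\le n\}$ increase to $Y$. Choose $n$ such that $R':=R\cap(E_n\times H)$ is not null. The invariant function $h\mapsto\nu(R'_h)$ is almost everywhere equal to a constant $c>0$. Applying \eqref{Fubini} in both variables, we find
\[
c\,\cov(H)=\cov(R')\le n\cov(E_n)\le n^2\cov(\rho)<\infty.\qedhere
\]
\end{proof}

\subsection{Proofs of the characterizations}

\begin{proof}[Proof of Theorem \ref{ThmPos}]
Assume (i), and use the scheme just constructed. Let $(u_n)_{n\ge1}$ be an orthonormal basis of $\cH$ and put
\[
\psi(y,h):=\sum_n2^{-n}\langle\xi(y),hu_n\rangle^2 .
\]
This function is invariant, and it is positive whenever $\xi(y)\in M$. By \eqref{Bessel} and \eqref{Fubini} we have $\cov(\psi)\le\cov(H)<\infty$. This proves (iii).

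Assume (iii), put $Y:=\Gamma.Z$, and let $\psi>0$ be an invariant function on $Y\times H$ with $\cov(\psi)<\infty$. Then $\int\psi(y,h)\,d\nu(y)$ is almost everywhere equal to a constant $c$, which is finite by \eqref{Fubini}. The function
\[
\Psi(y_1,\dots,y_r):=\int_H\psi(y_1,h)\cdots\psi(y_r,h)\,dm_H(h)
\]
is positive and invariant. Applying \eqref{Fubini} to $Y^r\times H$ in both ways gives $\cov(\Psi)=c^r\cov(H)<\infty$. Hence $\Gamma.Z^r$ is positive, and so is $X^{[r]}$ by Lemma \ref{LemInt}. This proves (ii), which trivially implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDens}]
By Lemma \ref{LemDens} and Theorem \ref{ThmPos}, it suffices to show that the two conditions labelled (iii) agree for a given scheme. Let $(W_n)$ be an increasing sequence of compact identity neighbourhoods whose interiors cover $H$. By Remark \ref{RemInd}, the sets $\Ind(\Gamma.(Z\times W_n))$ are transverse systems, and they exhaust $\Ind((\Gamma.Z)\times H)$. In the $n$th system, the set of hitting times of $(z,h)$ is $Z_z\cap\tau^{-1}(W_nh^{-1})$.

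If $(\Gamma.Z)\times H$ is positive, this set has positive lower density for almost every $(z,h)\in Z\times W_n$, and $\tau^{-1}(W_nh^{-1})$ lies in a model set. Conversely, assume Theorem \ref{ThmDens}(iii). Then for almost every $(z,h)\in Z\times H$ this set has positive upper density once $n$ is large. By Lemma \ref{LemDens}, almost every $(z,h)$ lies in the positive part of one of our systems. So $(\Gamma.Z)\times H$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFin}]
By \eqref{Fubini} we have $\cov(\Gamma.Z^r)\ge\nu(Z)^{r-2}\cov(\Gamma.Z^2)$, so $(F_r)$ implies $(F_2)$. Assume $(F_2)$ and take $F_o=1_{\Gamma.Z^2}$ in Subsection \ref{SSConstruction}. Then $\rho\ge\nu(Z)$, whence $\int n_\Gamma\,d\mu=\cov(Y)<\infty$. Thus almost every $Z_x$ is a finite union of sets
\[
Z_x\cap\Gamma g=(Z_{g.x}\cap\Gamma)g\quad\text{with }g\in Z_x .
\]
For almost every $z\in Z$ and all $\gamma\in Z_z\cap\Gamma$ we have
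\[
\langle\tau(\gamma)\xi(z),1_Z\rangle=\langle\xi(\gamma.z),1_Z\rangle=\frac1{1+\rho(z)}\int_Z\frac{d\nu}{1+\rho}>0 .
\]
This number does not depend on $\gamma$, so $\tau(Z_z\cap\Gamma)$ is relatively compact by Lemma \ref{LemProper}. Since $\tau(\Gamma)$ is dense, $Z_z\cap\Gamma$ is covered by finitely many right translates of $\Lambda_o:=\tau^{-1}(W_o)$. Hence so is almost every $Z_x$.

Conversely, let $\Lambda_o$ be a model set as in the theorem, with scheme $(H,\Gamma,\tau)$. By ergodicity we may discard an invariant null set and assume that neither $n_\Gamma(x)$ nor $\Delta:=Z_xZ_x^{-1}\cap\Gamma$ depends on $x$. If $Z_x\subset\Lambda_oS$ with $S$ finite, then $n_\Gamma\le|S|$ and $\Delta\subset\Lambda_o(SS^{-1}\cap\Gamma)\Lambda_o^{-1}$. So $\tau(\Delta)$ is relatively compact, and $\Delta^3$ is locally finite. The transverse system $\Ind(\Gamma.Z)$ has finite measure and return time set $\Delta$. Theorem \ref{ThmThree} and Lemma \ref{LemInt}, applied to its normalization, show that $\cov(\Gamma.Z^r)<\infty$ for all $r$. Now $(F_r)$ follows from the first part of Lemma \ref{LemInt}.
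\end{proof}

\section{Counterexamples}\label{SecEx}

It remains to prove the negative statements in Theorems \ref{ThmDelone}--\ref{ThmEuclid}.

\subsection{Two factors do not suffice}
Let $K:=(\bZ/2\bZ)^\bZ$, let $\sigma$ be the shift, and let $G:=K\rtimes_\sigma\bZ$ act on $X:=K$ by $(a,n).x=a+\sigma^nx$. This action is transitive and preserves Haar measure. Define $p\in K$ by $p_0=0$ and $p_i=1$ for $i\neq0$, and put $Z:=\{0,p\}$. Then
\[
\Lambda=\{(a,n):a\in Z+\sigma^nZ\}\quad\text{and}\quad\Lambda^2\cap K=\bigcup_n(Z+\sigma^nZ).
\]
Each non-zero element of the latter set has a $1$ in position $0$ or $1$. Hence $\Lambda^2\cap U=\{e\}$ for $U:=\{a\in K:a_0=a_1=0\}$, and clearly $K\Lambda=G$. If $(a,n)\in Z_0\cap Z_p$, then $a\in Z$ and $\sigma^np\in Z$, which forces $n=0$. So $Z_0\cap Z_p$ is finite. Both points of $Z$ have positive transverse measure, so $(R_2)$ fails. This completes the proof of Theorem \ref{ThmThree}.

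\subsection{The critical rate}
Let $d:=r-1$ and fix $\theta\in\bR^d\setminus\mathbb Q^d$ with $|\theta|<1/4$. For $\alpha\in B_1$ consider the lattice
\[
L_\alpha:=\{(n+b\theta,\ b-\alpha\cdot n):n\in\bZ^d,\ b\in\bZ\}<\bR^d\times\bR .
\]
Let $X$ be the disjoint union of the tori $\bR^{d+1}/L_\alpha$, on which $\bR^d$ acts by translation. Let $\mu$ be obtained by choosing $\alpha\in B_1$ uniformly and then a uniform point of the torus. Let $Z$ be the union of the images of $\{0\}\times[0,1)$. Then $\nu$ projects to an absolutely continuous measure on $B_1$.

The return times in the torus with parameter $\alpha$ have the form $n+b\theta$ with $|b-\alpha\cdot n|<1$, and such an element determines $n$ and $b$. They satisfy $|b|\le2|n|$ and hence $|n+b\theta|\ge|n|/2$, so $Z$ is separated. Every element counted by $N(t)$ has the form $n+b\theta$ with $|b|=O(t)$, and for each $b$ there are $O(1)$ choices of $n$. Thus $N(t)^{r-1}=O(t^d)$.

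A common return time of points with parameters $\alpha_1,\dots,\alpha_r$ satisfies $|(\alpha_j-\alpha_1)\cdot n|<2$ for $j=2,\dots,r$. Almost surely the $d$ vectors $\alpha_j-\alpha_1$ are linearly independent, and then there are only finitely many such $n$. This proves Theorem \ref{ThmMain}(i).

\subsection{Flows from cocycles}\label{SSFlows}
Let $\Omega$ be a compact metrizable abelian group with a minimal rotation $S$, and let $c:\bZ\times\Omega\to\bR^k$ be a continuous cocycle. Put $Z:=\Omega\times(\bR/\bZ)^k$ and identify $\bR/\bZ$ with $[0,1)$. Choose an ergodic probability measure for the skew product $(x,u)\mapsto(Sx,u+c(1,x))$. By unique ergodicity of $S$, it projects to Haar measure on $\Omega$.

The coordinatewise integer part $\lfloor u+c(n,x)\rfloor$ is a $\bZ^k$-valued cocycle for the skew product. Choose $\theta\in\bR^k$ such that $1,\theta_1,\dots,\theta_k$ are rationally independent, and so small that $1+\theta\cdot\lfloor u+c(1,x)\rfloor$ always lies in $[1/2,3/2]$. The suspension flow under this function is an ergodic cocompact pmp system over $\bR$ with cross section $Z$, and
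\begin{equation}\label{Susp}
Z_{(x,u)}=\{n+\theta\cdot\lfloor u+c(n,x)\rfloor:n\in\bZ\}.
\end{equation}
The element with index $n$ has absolute value at least $|n|/2$. A common element of $Z_{(x,u)}$ and $Z_{(x',u')}$ has the same index $n$ in both sets, and this index satisfies
\begin{equation}\label{Common}
\|c(n,x)-c(n,x')\|_\infty<2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmMain}(ii)]
Choose an integer $k>\beta$ and put $\delta:=\beta/k<1$. For $s\ge1$ and $1\le i\le k$ choose $\alpha_{s,i}\in[2^{-s-1},2^{-s}]$ such that these numbers and $1$ are rationally independent. They define a minimal rotation of an infinite-dimensional torus $\Omega$. Let $c$ have the coordinates
\[
c_i(n,x):=\sum_{s\ge1}2^{\delta s}\big(\cos2\pi(x_{s,i}+n\alpha_{s,i})-\cos2\pi x_{s,i}\big).
\]
The $s$th term is $O(2^{\delta s}\min(1,2^{-s}|n|))$, so $|c(n,x)|=O(|n|^\delta)$. By \eqref{Susp}, every element counted by $N(t)$ has the form $n+\theta\cdot a$ with $a\in\bZ^k$ and $|a|=O(t^\delta)$. Hence $N(t)=O(t^\beta)$.

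Fix $n\ne0$. Under Haar measure the terms of these series are independent. Their characteristic functions are $J_0(2^{\delta s+1}\sin(\pi n\alpha_{s,i})\zeta)$, where the Bessel function $J_0$ satisfies $|J_0(\zeta)|=O((1+|\zeta|)^{-1/2})$. For the three values of $s$ with $2|n|\le2^s<16|n|$ we have $|n|\alpha_{s,i}\in[1/32,1/2]$. So the characteristic function of $c_i(n,\cdot)$ is $O((1+|n|^\delta|\zeta|)^{-3/2})$. By Fourier inversion, $c(n,\cdot)$ has a density bounded by $O(|n|^{-\beta})$. By \eqref{Common}, $r$ independent points have a common return time of index $n$ with probability $O(|n|^{-\beta(r-1)})$. This is summable, so $(R_r)$ fails by the Borel--Cantelli lemma.
\end{proof}

\subsection{Cocompact cross sections with few return times}

\begin{proposition}\label{PropEx1}
For every $\eps>0$ there is an ergodic cocompact pmp system over $\bR$ with $|\Lambda\cap B_T|=O(T^{1+\eps})$ such that $Z_z\cap Z_{z'}$ is finite for almost every $(z,z')$.
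\end{proposition}

We use a sum of sawtooth functions. An increment of a sawtooth function usually takes one of only two values, which keeps $\Lambda$ small. At the same time, independent points will see different slopes on all large scales.

\begin{proof}
\emph{Construction.} Fix $0<\delta<\min(1/8,\eps/29)$ and an integer $k\ge2/\delta$. For each \emph{level} $s\ge2$ put $q_s:=4^{s^2}$, $w_s:=2^{s^2}$ and $L_s:=4^{s^4}$, and let $J_s$ be the power of $2$ in $[s^2,2s^2)$. Let $\phi_s$ be the $q_s$-periodic function on $\bZ$ which equals $x/q_s$ for $|x|\le q_s/2-w_s$ and is affine on $[q_s/2-w_s,q_s/2+w_s]$. The translates of the latter interval by $q_s\bZ$ are called \emph{$s$-ramps}. Let $j_s(x)\in\{0,\dots,J_s-1\}$ be the residue of $\lfloor x/L_s+1/2\rfloor$ modulo $J_s$. We have $j_s(x)=j_s(x-1)$ unless $x\equiv L_s/2\pmod{L_s}$. Such a point is called an \emph{$s$-switch}, and $\phi_s$ vanishes there. Hence $f_s:=q_s^\delta j_s\phi_s$ satisfies
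\begin{equation}\label{Saw}
|f_s|\le s^2q_s^\delta\quad\text{and}\quad|f_s(x)-f_s(x-1)|\le2s^2q_s^{\delta-1/2}.
\end{equation}
All periods are powers of $2$, so these functions and notions extend to the $2$-adic integers $\Omega$. Let $(e_i)_{i\in\bZ/k\bZ}$ be the standard basis of $\bR^k$. By \eqref{Saw},
\[
c(n,x):=\sum_{s\ge2}\big(f_s(x+n)-f_s(x)\big)\,e_{s\bmod k}
\]
is a continuous cocycle over the rotation $x\mapsto x+1$. We take the associated flow from Subsection \ref{SSFlows}.

\emph{Counting return times.} By \eqref{Susp} and the identity $c(-n,x)=-c(n,x-n)$, it suffices to cover $c(n,\Omega)$ by $n^{28\delta+o(1)}$ unit balls as $n\to+\infty$. By \eqref{Saw}, the levels with $q_s>n^4$ contribute a vector of length $O(1)$, and the levels with $L_s\le2n$ contribute a vector of length $n^{o(1)}$. There are $O(\sqrt{\log n})$ remaining levels. Call such a level $s$ \emph{exceptional} for $x$ if one of $x+1,\dots,x+n$ is an $s$-switch, or if $x$ or $x+n$ lies in an $s$-ramp. We claim that
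\begin{equation}\label{Exc}
\prod_{s\text{ exceptional}}q_s\le n^{28}.
\end{equation}
Let $s<s'$ be two of the remaining levels. An $s$-switch and an $s'$-switch differ by an odd multiple of $L_s/2>n$. So switches account for at most one level, and hence for a factor of at most $n^4$. If a point lies both in an $s$-ramp and in an $s'$-ramp, then $q_s/2\le w_s+w_{s'}$, because $q_s$ divides $q_{s'}/2$. This gives $s^2\le1+s'^2/2$, and so $q_s\le q_{s'}^{2/3}$. Thus the ramps containing a given point account for a factor of at most $(n^4)^{1+2/3+4/9+\cdots}=n^{12}$. This proves \eqref{Exc}.

If $s$ is not exceptional, then $f_s(x+n)-f_s(x)=q_s^\delta j_s(x)y$ with $|y|<1$ and $y\equiv n/q_s\pmod 1$. This leaves at most $4s^2$ values. If $s$ is exceptional, the nearest integer to $f_s(x+n)-f_s(x)$ has at most $5s^2q_s^\delta$ values. Both the number of possible sets of exceptional levels and the product of the numbers $5s^2$ over the remaining levels are $n^{o(1)}$. Hence $c(n,\Omega)$ is covered by $n^{28\delta+o(1)}$ balls of radius $n^{o(1)}$. Since $k$ is fixed, this is enough.

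\emph{Finiteness of intersections.} By the Borel--Cantelli lemma, almost every pair $(x,x')$ has the following two properties for all large $s$. Firstly, $j_s(x)\ne j_s(x')$. Secondly, none of the points $x+n$ and $x'+n$ with $|n|\le q_s/s^2$ is an $s$-switch or lies in an $s$-ramp. Indeed, each property fails with probability $O(s^{-2})$. For such $s$ and $|n|\le q_s/s^2$, level $s$ contributes exactly
\[
(j_s(x)-j_s(x'))\,q_s^{\delta-1}\,n\,e_{s\bmod k}
\]
to $c(n,x)-c(n,x')$.

Given $n$ with $|n|$ large, let $s$ be minimal with $|n|\le q_s/s^2$, and consider the coordinate $s\bmod k$. The contribution of level $s$ has absolute value at least
\[
A:=|n|\,q_s^{\delta-1}\ge s^{-2}4^{-2s}q_s^\delta,
\]
which tends to infinity. The higher levels contribute at most $|n|\sum_{s'>s}2s'^2q_{s'}^{\delta-1}=o(A)$. The lower levels in this coordinate are at most $s-k$, so by \eqref{Saw} they contribute
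\[
O(s^3q_{s-k}^\delta)=O(s^34^{-2\delta ks}q_s^\delta)=o(A),
\]
where we used $\delta k\ge2$. Thus $|c(n,x)-c(n,x')|\to\infty$, and \eqref{Common} holds for only finitely many $n$.
\end{proof}

\subsection{Return times of barely superlinear growth}

\begin{proposition}\label{PropEx2}
For every function $\omega$ with $\omega(T)\to\infty$ there is an ergodic pmp system over $\bR$ with $|\Lambda\cap B_T|\le\omega(T)T$ for all large $T$, such that $Z_z\cap Z_{z'}$ is finite for almost every $(z,z')$.
\end{proposition}

\begin{proof}
\emph{Construction.} Choose recursively positive integers $b_1<b_2<\cdots$ such that $2^s$ divides $b_s$ and, for $t\geq 2$,
\begin{equation}\label{Choice}
\omega(T)\ge5\cdot2^t4^{t^2}b_1\cdots b_{t-2}\quad\text{for all }T\ge b_{t-1}.
\end{equation}
Put $\ell_1:=2$ and $\ell_{s+1}:=b_s(\ell_s+1)$, so that
\begin{equation}\label{Gap}
\ell_t-\sum_{s<t}(b_s-1)\ell_s=2+\sum_{s<t}b_s .
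\end{equation}
For $0\le j<2^s$ choose $\theta_{s,j}\in(0,2^{-s}/b_s)$ such that these numbers and $1$ are rationally independent. Let $Z$ be the space $\prod_s\{0,\dots,b_s-1\}$ with the uniform product measure and the odometer $S$. We remove the orbit of $0$, so that the orbits of $S$ are the tail classes. Let $j_s(x)$ be the residue of the digit $x_{s+2}$ modulo $2^s$, and put $v_s(x):=\ell_s+\theta_{s,j_s(x)}$. For $x,x'$ in the same orbit let
\[
\kappa(x,x'):=\sum_s\big(x'_sv_s(x')-x_sv_s(x)\big).
\]
This is an additive cocycle. If $t$ is the last position at which $x$ and $x'$ differ, then the terms with $s>t$ vanish. Moreover, $\kappa(x,x')$ differs by less than $1$ from $\sum_sd_s\ell_s$, where $d_s:=x'_s-x_s$. By \eqref{Gap},
\begin{equation}\label{Lower}
|\kappa(x,x')|\ge1+\sum_{s<t}b_s .
\end{equation}
For $x'=Sx$ we have $1\le\kappa(x,Sx)\le3+\sum_{s<t}b_s$, and a given $t$ occurs with probability at most $(b_1\cdots b_{t-1})^{-1}$. Hence $\kappa(x,Sx)$ is integrable. The suspension flow under this function is an ergodic pmp system with cross section $Z$, and $Z_x$ is the set of all $\kappa(x,x')$.

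\emph{Counting return times.} Let $b_{t-1}\le T<b_t$ and $|\kappa(x,x')|\le T$. By \eqref{Lower}, the sequences $x$ and $x'$ agree beyond position $t$. In particular $v_s(x)=v_s(x')$ for $s\ge t-1$. So $\kappa(x,x')$ is determined by the differences $d_1,\dots,d_t$, the digits $x_1,\dots,x_{t-2}$, and the residues $j_s(x),j_s(x')$ for $s\le t$. The residues can be chosen in at most $4^{t^2}$ ways. The integer $\sum_sd_s\ell_s$ has at most $2T+3\le5T$ values. Each of them has at most $2^t$ representations, since $|\sum_{s'<s}d_{s'}\ell_{s'}|<\ell_s$ leaves at most two choices for $d_s$ once the higher differences are known. Now \eqref{Choice} gives $|\Lambda\cap B_T|\le\omega(T)T$.

\emph{Finiteness of intersections.} Expand a non-zero element $\kappa(x,x')$ of $Z_x$ in terms of $1$ and the $\theta_{s,j}$. The highest level which occurs is the last position $t$ at which $x$ and $x'$ differ, and the only number of this level which occurs is $\theta_{t,j_t(x)}$. So the element determines both $t$ and $j_t(x)$. For almost every pair $(x,y)$ we have $j_t(x)\ne j_t(y)$ for all large $t$, by the Borel--Cantelli lemma. Then $t$ is bounded on $Z_x\cap Z_y$, and this set is finite.
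\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ThmEuclid}]
The $d$th Cartesian power of an ergodic pmp system over $\bR$ is an ergodic pmp system over $\bR^d$. It is cocompact if the original system is, and its sets of hitting and return times are Cartesian products. If the condition in (i) fails, we apply this to Proposition \ref{PropEx2} with $\omega(T)=f(T)^{1/d}/T$. If the condition in (ii) fails, then $f(T)\ge T^{d(1+\eps)}$ for some $\eps>0$ and all large $T$, and we use Proposition \ref{PropEx1}. In both cases $(R_2)$ fails, and hence so does $(R_r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDelone}]
If $P_o-P_o$ is locally finite, then the hull of $P_o$ is a cocompact system with return time set $P_o-P_o$ (see \cite[Subsection 3.2]{BHK}). So the first statement follows from Theorem \ref{ThmEuclid}(ii) and Lemma \ref{LemRec}. For the second, take a cocompact counterexample from the previous proof with $f(T)=T^{d+\eps}$, and push $\mu$ and $\nu$ forward under $x\mapsto Z_x$. By ergodicity, the image of $\mu$ is carried by the hull of $P_o:=Z_x$ for almost every $x$. This is a Delone set with $P_o-P_o\subset\Lambda$, and $Q_1\cap Q_2$ is finite for almost every $(Q_1,Q_2)$.
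\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC1} N. Avraham-Re'em, M. Bj\"orklund and R. Cullman, \emph{Locally integrable cross sections and their intersection covolume}, arXiv:2509.20836.

\bibitem{ABC2} N. Avraham-Re'em, M. Bj\"orklund and R. Cullman, \emph{Periodicity of point processes in abelian groups without lattices}, arXiv:2509.20847.

\bibitem{BM} M. Baake and R. V. Moody, \emph{Weighted Dirac combs with pure point diffraction}, J. Reine Angew. Math. 573 (2004).

\bibitem{BHK} M. Bj\"orklund, T. Hartnick and Y. Karasik, \emph{Intersection spaces and multiple transverse recurrence}, J. Anal. Math. 156 (2025), 97--150. Statements are numbered as in arXiv:2108.09064.

\bibitem{Co} J.-P. Conze, \emph{Sur un crit\`ere de r\'ecurrence en dimension 2 pour les marches stationnaires, applications}, Ergodic Theory Dynam. Systems 19 (1999).

\bibitem{GW} E. Glasner and B. Weiss, \emph{Weak mixing properties for non-singular actions}, Ergodic Theory Dynam. Systems 36 (2016).

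\bibitem{Ko} J. Konieczny, \emph{Characterisation of Meyer sets via the Freiman--Ruzsa theorem}, arXiv:2103.02289.

\bibitem{La} J. C. Lagarias, \emph{Geometric models for quasicrystals I. Delone sets of finite type}, Discrete Comput. Geom. 21 (1999).

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{Ma} S. Machado, \emph{The definitions of approximate lattices}, arXiv:2310.10256.

\bibitem{Sc} K. Schmidt, \emph{On joint recurrence}, C. R. Acad. Sci. Paris S\'er. I Math. 327 (1998).

\bibitem{Zi} R. J. Zimmer, \emph{Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
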